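# A Greedy Proof for Bin Packing with Conflict Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *bin packing with conflicts* (BPC), items with sizes in $[0,1]$ are the vertices of a graph $G$, and they must be divided into as few independent sets of total size at most $1$ as possible. Doron-Arad and Shachnai gave a $2.445$-approximation for perfect graphs and an asymptotic $1.391$-approximation for bipartite graphs. We derive both guarantees from a single inequality: on perfect graphs, a greedy algorithm uses at most $1.37\cdot\mathrm{OPT}+\chi(G)$ bins. The proof is a short potential argument. We also give elementary proofs of their other two principal results: split graphs admit a ratio of $1+\frac2e$ (we obtain $1.73$), and neither bipartite nor split graphs admit an asymptotic approximation scheme unless P = NP.

## 1 Introduction

An instance of *bin packing with conflicts* (BPC) consists of a set $I$ of items, rational sizes $s:I\to[0,1]$, and a conflict graph $G=(I,E)$. A set of items is *feasible* if it is independent in $G$ and has total size at most $1$. A *packing* partitions $I$ into feasible sets, called *bins*, and $\mathrm{OPT}$ is the least number of bins in a packing. The problem contains graph coloring, so it is usually studied on graphs that are easy to color.

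A polynomial-time algorithm is an *absolute* $\alpha$-approximation if it always uses at most $\alpha\cdot\mathrm{OPT}$ bins. It is an *asymptotic* $\alpha$-approximation if it uses at most $\alpha\cdot\mathrm{OPT}+o(\mathrm{OPT})$ bins. An *APTAS* provides an asymptotic $(1+\delta)$-approximation for every $\delta>0$.

The main approximation theorem of Doron-Arad and Shachnai [6] gives an absolute ratio of $2.445$ on perfect graphs and an asymptotic ratio of $1.391$ on bipartite graphs. Our main result, Theorem 3.4, is a simpler proof of this theorem, by a different algorithm and with better constants. We also reprove their theorem on split graphs and their hardness theorem. Table 1 compares the bounds, and Appendix A reviews earlier work.

| Conflict graph | Guarantee | In [6] | Here |
|---|---|---|---|
| Perfect | absolute | $2.445$ | **2.37** |
| Bipartite | asymptotic | $1.391$ | **1.37** |
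| Split | absolute | $1+2/e\approx1.736$ | **1.73** |
| Bipartite, split | hardness | no APTAS | no APTAS |

*Table 1: Bounds for bin packing with conflicts.*

**Techniques:** The algorithm of [6] returns the best of three packings:

- The first colors the graph and packs each class with First-Fit Decreasing or an asymptotic scheme.
- The second fills the bins of the large items using the configuration-LP algorithm for separable assignment [10].
- The third uses a maximum matching.

The three bounds are then balanced separately for each graph class. For bipartite graphs, this requires repacking seven types of optimal bins.

We keep one ingredient, a subroutine that fills a single bin almost optimally. Our algorithm proceeds as follows.

1. Open a bin for each large item and fill it greedily.
2. Continue to pack bins greedily for as long as they are heavy.
3. Color the remaining items.

The new point is a potential, defined on the bins of an optimal packing, that pays for all three stages. It starts at no more than $1+\ln\frac{13}{9}$ per optimal bin. It drops by almost $1$ for each greedy bin, and what remains pays for the last stage, up to $\chi(G)$ bins. No assignment LP, matching, asymptotic scheme or analysis of First-Fit is needed. The only outside result used for Theorem 3.4 is Lemma 2.1.

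**Organization:** Section 2 introduces item weights. Section 3 treats perfect and bipartite graphs, Section 4 treats split graphs, and Section 5 gives the hardness result. Section 6 contains closing remarks. Complete proofs are in Appendices B–D; the main theorem needs only Sections 2 and 3 and Appendix B.

## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$ and $f(X)=\sum_{v\in X}f(v)$. Throughout, $\varepsilon=0.001$.

**Coloring and Independent Sets:** The chromatic number of $G$ is denoted $\chi(G)$, and $\chi(G)\le\mathrm{OPT}$. All conflict graphs below are perfect. This class contains the bipartite graphs and the split graphs (those whose vertices can be partitioned into a clique and an independent set). It is closed under taking induced subgraphs.

**Lemma 2.1** (Grötschel, Lovász and Schrijver [11])**.** *On perfect graphs, there are polynomial-time algorithms for finding a minimum coloring and a maximum weight independent set.*

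**Item Weights:** An item $v$ is *large* if $s(v)>\frac12$, *medium* if $\frac13<s(v)\le\frac12$, and *small* otherwise. Let $L$ be the set of large items. These will be accounted for separately, so we set

$$
w(v)=\begin{cases}0 & v\text{ large},\\ \frac43s(v)+\frac1{18} & v\text{ medium},\\ \frac43s(v) & v\text{ small}.\end{cases}
$$

The term $\frac1{18}$ makes every medium item weigh more than $\frac12$. A bin holds at most two medium items. Next to a large item, there is space less than $\frac12$, and so at most one medium item. This gives the following.

**Observation 2.2.** *A feasible set weighs at most $\frac43+\frac2{18}=\frac{13}9$. If it contains a large item, it weighs at most $\frac23+\frac1{18}=\frac{13}{18}$.*

## 3 Approximations for Perfect and Bipartite Graphs

We first show how to fill one bin. The method is the single-bin scheme of [6], applied to our weights.

**Lemma 3.1.** *Let $A$ be feasible and let $R\subseteq I\setminus(L\cup A)$. In polynomial time one can find a set $B=\mathsf{Fill}(A,R)\subseteq R$ such that $A\cup B$ is feasible, and $w(B)\ge w(B^*)-\varepsilon$ for every $B^*\subseteq R$ with $A\cup B^*$ feasible.*

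Algorithm 1 applies this subroutine repeatedly. The set $R$ holds the unpacked items that are not large.

> **Algorithm 1: Greedy**
>
> 1. Set $R\leftarrow I\setminus L$.
> 2. For each $\ell\in L$: compute $B=\mathsf{Fill}(\{\ell\},R)$, pack $\{\ell\}\cup B$ in a new bin, and remove $B$ from $R$.
> 3. While $B=\mathsf{Fill}(\emptyset,R)$ has $w(B)>1-\varepsilon$: pack $B$ in a new bin and remove it from $R$.
> 4. Find a minimum coloring of $G[R]$. Pack each color class of total size at most $1$ in one bin. For every other class, use one bin for its medium items and one for its small items.

Let $R^*$ be the value of $R$ when Step 3 ends. By Lemma 3.1 and the stopping rule,

$$
\text{every feasible subset of }R^*\text{ weighs at most }1. \tag{1}
$$

This property is what makes Step 4 valid.

**Lemma 3.2.** *Step 4 packs $R^*$ in at most $\chi(G[R^*])+w(R^*)$ feasible bins.*

The next lemma is the core of the analysis.

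**Lemma 3.3.** *If Steps 2 and 3 open $t$ bins in total, then*

$$
(1-\varepsilon)\,t+w(R^*)\le\Big(1+\ln\frac{13}9\Big)\cdot\mathrm{OPT}.
$$

Together, the two lemmas give the main theorem.

**Theorem 3.4.** *On perfect conflict graphs, Algorithm 1 runs in polynomial time and uses at most $1.37\cdot\mathrm{OPT}+\chi(G)$ bins. In particular, it is an absolute $2.37$-approximation on perfect graphs and an asymptotic $1.37$-approximation on bipartite graphs.*

## 4 Split Graphs

Suppose that $I$ is partitioned into a clique $K$ and an independent set $S$. Such a partition can be found in polynomial time [12]. Given a guess $m\ge|K|$ for $\mathrm{OPT}$, open bins $A_1,\dots,A_m$. Each item of $K$ is placed alone in one of them, and the others are empty.

We fill these bins greedily while reserving room for the set $\Lambda=L\cap S$ of remaining large items. Call $U\subseteq[m]$ *free* if the items of $\Lambda$ can be added feasibly to distinct bins $A_i$ with $i\notin U$. This can be tested by bipartite matching. If $\emptyset$ is not free, the guess is discarded. Otherwise, the free sets are the complements of the spanning sets of a transversal matroid on $[m]$ [7]. They are therefore the independent sets of the dual matroid, which has rank $r=m-|\Lambda|$.

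> **Algorithm 2: Split-Greedy**
>
> 1. Set $U\leftarrow\emptyset$ and $R\leftarrow S\setminus L$.
> 2. Repeat $r$ times: among all $i\notin U$ with $U\cup\{i\}$ free, choose one for which $B=\mathsf{Fill}(A_i,R)$ is heaviest. Move $B$ from $R$ to bin $i$, and add $i$ to $U$.
> 3. Add the items of $\Lambda$ to the bins outside $U$, using a matching.
> 4. Pack $R$ in new bins by Steps 3 and 4 of Algorithm 1.

**Lemma 4.1.** *For $m=\mathrm{OPT}$, Algorithm 2 uses at most $1.724\,m+1$ bins.*

The additive term matters only when the optimum is bounded, and a standard rounding argument [15] handles that case.

**Lemma 4.2.** *For $m=\mathrm{OPT}<200$, a packing in $m+1$ bins can be found in polynomial time.*

**Theorem 4.3.** *BPC on split graphs has an absolute $1.73$-approximation.*

## 5 Asymptotic Hardness for Bipartite and Split Graphs

We reduce from minimum vertex cover in cubic graphs, which has no polynomial-time approximation scheme (PTAS) unless P = NP [1]. The use of non-incidence as the conflict relation, and of filler items, comes from the reduction from 3-dimensional matching in [6]. Starting from a covering problem lets us use a single kind of filler and avoid counting wasted space.

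Let $H$ be a cubic graph on $n$ vertices, and let $0\le k\le n$. The instance $\mathcal I_k$ has:

- an item of size $\frac47$ for each vertex of $H$;
- an item of size $\frac17$ for each edge of $H$;
- $n-k$ *fillers* of size $\frac37$.

A vertex item conflicts with the item of every edge not incident to it. There are no other conflicts, so the conflict graph is bipartite. Two vertex items never fit in one bin. Hence, turning the vertex items into a clique gives a split graph with exactly the same packings.

**Lemma 5.1.** *If $H$ has a vertex cover of size $k$, then $\mathrm{OPT}(\mathcal I_k)=n$. Conversely, a packing of $\mathcal I_k$ in $n+d$ bins yields, in polynomial time, a vertex cover of size at most $k+7d$.*

**Theorem 5.2.** *Unless P = NP, BPC has no APTAS on bipartite graphs and no APTAS on split graphs.*

## 6 Discussion

The guarantees for perfect and bipartite graphs turn out to be two cases of one bound, which differ only in the size of $\chi(G)$. Perfection enters only through Lemma 2.1. The bound therefore holds on every hereditary graph class on which coloring and maximum weight independent set are solvable in polynomial time. Letting $\varepsilon$ tend to $0$ brings the coefficient of $\mathrm{OPT}$ arbitrarily close to $1+\ln\frac{13}{9}$. We do not know whether this is tight for Algorithm 1.

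For split graphs, our proof gains a slightly better ratio and avoids the separable assignment theorem. It is not shorter than deducing $1+\frac2e$ from that theorem. We have not revisited the supplementary results of [6] on absolute ratios for bipartite graphs and on complete multipartite graphs.

## A Related Work

Jansen and Öhring [14] obtained a ratio of $2.7$ on perfect graphs by packing each color class separately. Epstein and Levin [8] reached $2.5$ on perfect graphs and $\frac74$ on bipartite graphs. Their work already uses item weights, and one of their algorithms greedily removes heavy pairs and triples before coloring. Huang et al. [13] gave absolute ratios of $\frac53$ on bipartite graphs and $2$ on split graphs.

The closest work is [6]. From it we take the single-bin subroutine, the idea of filling the bins of large items or clique vertices first, and the conflict gadget of Section 5. We reprove everything we use. One numerical step in its arXiv version appears to need correction. The last line of the bipartite estimate for MaxSolve subtracts $0.316|L|$, whereas the preceding line gives $(\frac12-\frac3{4e})|L|\approx0.224|L|$. With the latter value, that calculation yields about $1.405$. Theorem 3.4 establishes the stated ratio of $1.391$ in any case.

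For bin packing without conflicts, Caprara and Pferschy [3, 4] analyzed heuristics that fill one bin at a time as fully as possible. One variant in [4] starts with the large items, as Algorithm 1 does, and they bound its ratio by $\frac{13}9$. The logarithm in our potential comes from the classical analysis of greedy set cover [5]; bounds of the form $1+\ln\rho$ for packing problems also appear in [2]. The factor $\frac12$ in the potential, and the exchange argument in Lemma 4.1, follow the analysis of greedy maximization over a matroid [9].

## B Omitted Proofs from Section 3

**Proof of Lemma 3.1:** Call an item of $R$ *tiny* if it weighs at most $\varepsilon$. Tiny items are small, so their weight is $\frac43$ times their size.

Enumerate all sets $F\subseteq R$ of non-tiny items with $A\cup F$ feasible. There are polynomially many, since $|F|\le\frac{13}{9\varepsilon}$ by Observation 2.2. For each $F$, use Lemma 2.1 to find a maximum weight independent set $T$ among the tiny items with no neighbor in $A\cup F$. Delete items from $T$, one at a time, until $s(A\cup F\cup T)\le1$. Return the heaviest set $F\cup T$ obtained.

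Given $B^*$, consider the iteration in which $F$ is the set of non-tiny items of $B^*$. If nothing is deleted, then $w(T)\ge w(B^*\setminus F)$ by the choice of $T$. Otherwise, the last deleted item $z$ and the final set $T$ satisfy

$$
s(T)+s(z)>1-s(A\cup F)\ge s(B^*\setminus F).
$$

Multiplying by $\frac43$ gives $w(T)+\varepsilon\ge w(B^*\setminus F)$. In both cases, $w(F\cup T)\ge w(B^*)-\varepsilon$. ∎

**Proof of Lemma 3.2:** Let $C$ be a color class. Two medium items of $C$ would form a feasible set of weight more than $1$. By (1), $C$ therefore has at most one medium item.

Suppose that the small items of $C$ have total size more than $1$. List them by non-increasing size. Let $P$ be the longest prefix of total size at most $1$, and let $z$ be the next item. Since $|P|\ge3$, we have $s(z)\le\frac13s(P)$. Thus

$$
w(P)=\tfrac43s(P)\ge s(P)+s(z)>1,
$$

which contradicts (1). Hence all bins of Step 4 are feasible.

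A class uses a second bin only if $w(C)\ge s(C)>1$, and there are at most $w(R^*)$ such classes. ∎

**Proof of Lemma 3.3:** Let $\varphi(x)=x$ for $0\le x\le1$, and $\varphi(x)=1+\ln x$ for $x\ge1$. Then $\varphi'(x)=1/\max\{1,x\}$.

Fix an optimal packing. For each of its bins $O$, let $x_O=w(O\cap R)$ for the current set $R$; note that $x_O\le\frac{13}9$. Define $\Phi=\sum_O\Phi_O$, where

$$
\Phi_O=\begin{cases}1+\frac12x_O & \text{if }O\text{ contains a large item that the algorithm has not yet packed},\\ \varphi(x_O) & \text{otherwise}.\end{cases}
$$

By Observation 2.2, each term starts at no more than $\max\{1+\frac{13}{36},\,1+\ln\frac{13}9\}=1+\ln\frac{13}9$. When Step 3 ends, every $x_O$ is at most $1$ by (1), so $\Phi=w(R^*)$. It remains to show that each new bin lowers $\Phi$ by at least $1-\varepsilon$.

*A bin $\{\ell\}\cup B$ of Step 2.* Let $O$ be the optimal bin containing $\ell$, and let $x=x_O$ just before this iteration. The set $O\cap R$ fits with $\ell$, so $w(B)\ge x-\varepsilon$ by Lemma 3.1.

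First mark $\ell$ as packed. This changes $\Phi_O$ from $1+\frac x2$ to $\varphi(x)\le x$, a drop of at least $1-\frac x2$. Then remove $B$ from $R$. Both formulas for a term of $\Phi$ have slope at least $\frac12$ on $[0,\frac{13}9]$, so $\Phi$ drops by a further $\frac12w(B)\ge\frac x2-\frac\varepsilon2$ or more. The total drop is at least $1-\frac\varepsilon2$.

*A bin $B$ of Step 3.* All large items are now packed. Put $g=w(B)+\varepsilon$, so that $g>1$. Every set $O\cap R$ is feasible, so $x_O\le g$ by Lemma 3.1. Since $\varphi'\ge1/g$ on $[0,g]$, removing $B$ lowers $\Phi$ by at least

$$
\frac{w(B)}g=1-\frac\varepsilon g\ge1-\varepsilon. \qquad ∎
$$

**Proof of Theorem 3.4:** Every iteration of Steps 2 and 3 packs at least one item, so the running time is polynomial. By Lemmas 3.2 and 3.3, the number of bins is at most

$$
t+w(R^*)+\chi(G)\le\frac{1+\ln(13/9)}{1-\varepsilon}\cdot\mathrm{OPT}+\chi(G)\le1.37\cdot\mathrm{OPT}+\chi(G),
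$$

where we used $\ln\frac{13}9<0.368$. Finally, $\chi(G)\le\mathrm{OPT}$ always holds, and $\chi(G)\le2$ when $G$ is bipartite. ∎

## C Omitted Proofs from Section 4

For $m=\mathrm{OPT}$, fix an optimal packing $O_1,\dots,O_m$, numbered so that $O_i\cap K=A_i$.

**Proof of Lemma 4.1:** The set $U^*=\{i: O_i\cap\Lambda=\emptyset\}$ is free and has $r$ elements. Let $U_j$ be the set $U$ after $j$ rounds of Step 2. Let $R_0$ and $R'$ be the set $R$ before and after that step.

For $j=r,r-1,\dots,1$, choose a new element $i_j\in U^*$ such that $i_j\notin U_{j-1}$ and $U_{j-1}\cup\{i_j\}$ is free. Matroid augmentation allows this, because the $j$ elements of $U^*$ not yet chosen form a free set larger than $U_{j-1}$.

In round $j$, bin $i_j$ was a candidate and could have received $O_{i_j}\cap R'$. That round therefore packed weight at least $w(O_{i_j}\cap R')-\varepsilon$. Summing over the rounds and using Observation 2.2 gives

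$$
w(R_0)-w(R')\ge\sum_{i\in U^*}w(O_i\cap R')-\varepsilon m\ge w(R')-\tfrac{13}{18}|\Lambda|-\varepsilon m.
$$

The same observation gives

$$
w(R_0)\le\tfrac{13}9(m-|\Lambda|)+\tfrac{13}{18}|\Lambda|=\tfrac{13}9m-\tfrac{13}{18}|\Lambda|.
$$

Together, these imply $w(R')\le(\frac{13}{18}+\frac\varepsilon2)m$.

Each bin opened by Step 3 of Algorithm 1 weighs more than $1-\varepsilon$, and $R'$ is independent. By Lemma 3.2, packing $R'$ takes at most $w(R')/(1-\varepsilon)+1\le0.724\,m+1$ further bins. ∎

**Proof of Lemma 4.2:** Fewer than $m^2$ items of $S$ have size above $1/m$, so we can try all ways of adding them to the bins $A_i$. For the correct choice, we obtain bins $A_i'\subseteq O_i$. Let $T\subseteq S$ be the set of remaining items.

Introduce a variable $y_{vi}\ge0$ whenever $v\in T$ has no neighbor in $A_i'$, and require

$$
\sum_i y_{vi}=1\quad(v\in T),\qquad \sum_v s(v)\,y_{vi}\le1-s(A_i')\quad(i\in[m]).
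$$

The optimal packing satisfies this system. A basic solution has at most $|T|+m$ nonzero variables, so it divides at most $m$ items between bins. These items are independent and have total size at most $1$, so they fit in one extra bin. Put every other item of $T$ in the bin to which the solution assigns it. ∎

**Proof of Theorem 4.3:** If $I$ is feasible, use one bin. Otherwise, try every $m$ with $\max\{2,|K|\}\le m\le|I|$. Run the procedure of Lemma 4.2 if $m<200$, and Algorithm 2 otherwise. Return the best packing found.

For $m=\mathrm{OPT}$, the number of bins is at most $m+1\le1.5\,m$ in the first case, and at most $1.724\,m+1\le1.73\,m$ in the second. ∎

## D Omitted Proofs from Section 5

**Proof of Lemma 5.1:** The vertex items need $n$ distinct bins. Given a cover of size $k$, pack each edge with one of its endpoints in the cover, and pack each of the other $n-k$ vertices with a filler. Since $H$ is cubic, no bin overflows.

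Conversely, take a packing in $n+d$ bins. The $d$ bins without a vertex item contain, say, $p$ fillers and $q$ edges, where $p+q\le7d$. A vertex and a filler together fill a bin. Hence exactly $n-k-p$ vertices share a bin with a filler, and those bins contain no edges. By the conflict rule, the other $k+p$ vertices cover all edges except possibly those $q$. Adding one endpoint of each of those $q$ edges gives a cover of size at most $k+p+q\le k+7d$. ∎

**Proof of Theorem 5.2:** Suppose that either class admits an APTAS, and fix $\delta>0$. Then there are a constant $n_0$ and a polynomial-time algorithm that uses at most $(1+\delta)\mathrm{OPT}$ bins whenever $\mathrm{OPT}\ge n_0$.

Let $H$ be a cubic graph on $n$ vertices whose minimum vertex cover has size $\tau$. It has $3n/2$ edges, so $\tau\ge n/2$. If $n<n_0$, find a minimum cover by exhaustive search. Otherwise, run the algorithm on $\mathcal I_0,\dots,\mathcal I_n$ and keep the smallest cover given by Lemma 5.1.

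For $k=\tau$, the packing has at most $n+\delta n$ bins. The cover therefore has size at most $\tau+7\delta n\le(1+14\delta)\tau$. This is a PTAS for vertex cover in cubic graphs, so P = NP by [1]. ∎
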